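# The fractional Gelfand problem in nonconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the pairs $(n,s)$ for which the extremal solution of $(-\Delta)^su=\lambda f(u)$ is bounded for every convex $f$ and every bounded $C^1$ domain. We also prove that it has finite energy in every dimension and every Lipschitz domain. The main new step is a boundary estimate in which a Poisson integral, the first term of a gauge in the sense of Frazier and Verbitsky, absorbs the error of a supercritical Kelvin transform. The same argument extends the classical theorem for the Laplacian in dimensions $n\le9$ to $C^1$ domains.

## 1. Introduction

Let $n\ge2$, $0<s<1$ and $L=(-\Delta)^s$. In a bounded open set $\Omega\subset\mathbb R^n$ consider
$$Lu=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega, \tag{1}$$
where
$$f\in C^1([0,\infty))\text{ is convex and nondecreasing},\quad f(0)>0,\quad f(t)/t\to\infty. \tag{F}$$
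There is $\lambda^*\in(0,\infty)$ such that (1) has a minimal bounded solution $u_\lambda$ for $0<\lambda<\lambda^*$, and no bounded solution for $\lambda>\lambda^*$. The *extremal solution* is the increasing limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.

When is $u^*$ bounded, and does it always have finite energy? For $s=1$ these questions go back to Brezis and Vázquez [BV]. They were answered by Cabré, Figalli, Ros-Oton and Serra [CFRS] in $C^3$ domains, and by Erneta [E] in $C^{1,1}$ domains.

For $s<1$, Ros-Oton and Serra [RS, §3] posed the problem of proving boundedness, at least for $f=e^u$, whenever
$$A:=4^s\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)}\;>\;H:=4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}. \tag{2}$$
Condition (2) means $n\le7$, or $n=8$ and $s>0.282\ldots$, or $n=9$ and $s>0.632\ldots$.

### Previous results

* In general smooth domains, [RS] proved boundedness for $n<4s$, and for $n<10s$ if $ff''/f'^2$ has a limit. In convex domains they proved $u^*\in H^s$ for every $n$.
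* Ros-Oton [R] reached (2) for $f=e^u$ in domains that are symmetric and convex in each coordinate direction.
* Cabré and Sanz-Perela [CS] treated $s=\frac12$, $n\le4$ in convex domains.
* Xiao [X] recently proved a universal *interior* estimate in the whole range (2), and deduced boundedness of $u^*$ in *convex* domains.
* Peng and Zou [PZ] obtained interior Sobolev estimates and bounds on the interior singular set in all dimensions.

The remaining obstacle was the boundary of a nonconvex domain. For general smooth domains I know of no improvement on [RS], whose boundedness results cover no $n\ge2$ when $s\le\frac15$.

### New results

**Theorem A.** *The extremal solution is bounded for every bounded $C^1$ domain and every $f$ satisfying* (F) *if and only if* (2) *holds.*

A solution is *stable* if $V=\lambda f'(u)$ satisfies
$$\int V\xi^2\le \mathcal E(\xi):=\|(-\Delta)^{s/2}\xi\|_2^2\qquad\text{for all }\xi\in H_0^s(\Omega). \tag{3}$$
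Call $\Omega$ *$\varepsilon$-flat* if there is $R_0>0$ such that, in each ball $B_{R_0}(z)$ with $z\in\partial\Omega$, it coincides after a rotation with the region above an $\varepsilon$-Lipschitz graph. Bounded $C^1$ domains are $\varepsilon$-flat for every $\varepsilon>0$.

**Theorem B.** *Assume either $0<s<1$ and* (2)*, or $s=1$ and $3\le n\le9$. There are $\varepsilon,\alpha>0$, depending only on $n,s$, with the following property. If $\Omega$ is a bounded $\varepsilon$-flat domain and $f$ satisfies* (F)*, then every bounded stable solution of* (1) *satisfies*
$$\|u\|_{C^\alpha(\mathbb R^n)}\le C(n,s,\Omega)\|u\|_{L^1(\Omega)}.$$
*Consequently $u^*\in C^\alpha(\mathbb R^n)$.*

**Theorem C.** *Let $0<s<1$, let $\Omega$ be a bounded Lipschitz domain in any dimension $n\ge2$, and let $f$ satisfy* (F)*. Then $u^*\in H^s_0(\Omega)$. Moreover, if $u^*$ is unbounded, then $\liminf_{t\to\infty}tf'(t)/f(t)\ge1+c$, where $c=c(n,s,\Omega)>0$.*

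**Theorem D.** *Assume $0<s<1$ and* (2)*. Let $f\in C^2$ satisfy* (F) *with $\log f$ convex, for example $f=e^u$. Then $u^*$ is bounded in every bounded open set.*

Theorem B, and hence the "if" part of Theorem A, uses the interior estimate of the preprint [X] when $s<1$, and that of [CFRS] when $s=1$. The other results use neither.

### Relation to the work of Frazier and Verbitsky

Frazier and Verbitsky [FV] study $L-V$ for $V\ge0$ through the positive operator $Tg=G(Vg)$, where $G$ is the Green operator. They assume only a bound on $\|T\|$, which is a form bound on $V$. The solution with given exterior data, the *gauge*, is then the series $\sum_{j\ge0}T^j\Psi$, where $\Psi$ is the Poisson integral of the data. Stability says precisely that $\|T\|\le1$ for $V=\lambda f'(u)$.

At a nonconvex boundary point one classically compares $u$ with its Kelvin transform [FLN]. For supercritical $f$, the difference $W$ satisfies only $LW\le V(W+e)$, with an error $e\ge0$ and no useful pointwise bound on $V$. But $W$ has negative exterior data, with Poisson integral $-\Psi$. Formally,
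$$W\le-\Psi-\sum_{j\ge1}T^j(\Psi-e).$$
So the gauge absorbs the error term by term, however large $V$ is, as soon as $\Psi\ge e$. That inequality does not involve $V$, and it follows from an interior Harnack inequality. The series is a formal reading of the variational argument in Section 3.

Theorem C uses a term resembling the killing potential $\int_{\Omega^c}|x-y|^{-n-2s}dy$ of [FV, §3], and Theorem D uses a device from that section: the link between powers of a solution and multiples of the potential.

## 2. Preliminaries

Let $K(x,y)=c_{n,s}|x-y|^{-n-2s}$ be the kernel of $L$, so that
$$\mathcal E(g,k)=\tfrac12\iint(g(x)-g(y))(k(x)-k(y))K(x,y)\,dx\,dy.$$
Let $\dot H^s$ be the Hilbert space of $g\in L^{2n/(n-2s)}$ with $\mathcal E(g)<\infty$. Let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in it. For Lipschitz $\Omega$, this consists of all $g\in\dot H^s$ vanishing a.e. outside $\Omega$. Solutions are nonnegative weak solutions in $H^s_0(\Omega)$. Bounded solutions are continuous in $\Omega$. Put $\delta(x)=\operatorname{dist}(x,\Omega^c)$.

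The construction of $u_\lambda$ by monotone iteration in [RS, Proposition 1.2] uses no smoothness of $\Omega$. Each $u_\lambda$ is stable: for $\lambda<\mu<\lambda^*$, convexity makes $u_\mu-u_\lambda$ a positive supersolution of $L-\lambda f'(u_\lambda)$.

**Convexity.** Let $\Phi\in C^2$ be convex, with $\Phi(0)=0$ and with $\Phi',\Phi''$ bounded on the range of $u$. Comparing integrands gives
$$\mathcal E(\Phi(u),\xi)\le\mathcal E(u,\Phi'(u)\xi)\qquad(0\le\xi\in H^s_0\cap L^\infty). \tag{4}$$

**Powers and Hardy's inequality** (see [FLS], [RS]). For $0<\gamma<n-2s$,
$$L|x|^{-\gamma}=\Lambda(\gamma)|x|^{-\gamma-2s},\qquad \Lambda(\gamma)=4^s\frac{\Gamma(\frac{\gamma+2s}2)\Gamma(\frac{n-\gamma}2)}{\Gamma(\frac\gamma2)\Gamma(\frac{n-2s-\gamma}2)}. \tag{5}$$
Thus $\Lambda(\gamma)=\Lambda(n-2s-\gamma)$, $\Lambda(\frac{n-2s}2)=H$, and $\Lambda(\gamma)/\gamma\to A/(2s)$ as $\gamma\downarrow0$. Also
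$$L(-2s\log|x|)=A|x|^{-2s},\qquad H\int \xi^2|x|^{-2s}\le\mathcal E(\xi).$$

**Weak Harnack inequality.** Set
$$M_r(y)=\int\frac{r^{2s}u(z)}{(r+|z-y|)^{n+2s}}\,dz.$$
If $u$ is a bounded solution and $B_r(y)\subset\Omega$, then
$$u(y)\ge c(n,s)M_r(y). \tag{6}$$
Indeed, $u$ is nonnegative and $s$-superharmonic. The Poisson formula for $B_\rho(y)$ gives $u(y)\ge c\rho^{2s}\int_{|z-y|>\rho}u(z)|z-y|^{-n-2s}dz$. Averaging over $0<\rho<r$ gives (6).

**Interior estimate** ([X, Theorem 1.1]). *Assume* (2)*. Let $f\in C^1(\mathbb R)$ be nonnegative and convex. Let $u\in L^\infty(\mathbb R^n)$ be a stable distributional solution of $Lu=f(u)$ in $B_2$. Then*
$$\|u\|_{C^{\alpha_0}(B_1)}\le C\int\frac{|u(z)|}{1+|z|^{n+2s}}\,dz, \tag{7}$$
*with $\alpha_0,C>0$ depending only on $n,s$.*

This applies under (F), since $f$ can be extended by $f(0)e^{tf'(0)/f(0)}$ for $t<0$. For $s=1$ and $n\le9$, [CFRS, Theorem 1.2] gives (7) with $C\|u\|_{L^1(B_2)}$ on the right.

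## 3. The boundary estimate: proof of Theorem B

We take $s<1$ until §3.5 and absorb $\lambda$ into $f$. Unless stated otherwise, $c,C>0$ depend only on $n,s$, and not on the small number $\varepsilon$.

### 3.1. Geometry

Fix $z\in\partial\Omega$ and $R\le R_0/5$. Rescale by $1/R$, which preserves (F) and stability. After a rigid motion, $z=(1-\varepsilon)e_n$ and
$$\Omega\cap B_4=\{\sigma>0\}\cap B_4,\qquad\sigma(x)=x_n-\psi(x'),$$
where $\psi(0)=1-\varepsilon$ and $\operatorname{Lip}\psi\le\varepsilon$. Put
$$B=B_1(0),\qquad\Sigma=\Omega\cap B,\qquad\hat x=x/|x|^2,\qquad d(x)=1-|x|.$$

**Lemma 1.** *Let $\varepsilon$ be small, $x\in\Sigma$, $\omega=x/|x|$ and $\ell=\delta(\omega)$. Then:*

(a) *$d(x)\le3\ell$ and $\ell\le2\varepsilon$;*

(b) *$\delta\ge\ell/2$ on $Q=B_{16\ell}(\omega)\setminus B$;*

(c) *the closed ball of radius $\ell/2$ about $q=(1-4\ell)\omega$ is disjoint from $\overline\Omega$.*

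*Proof.* We have $\omega_n\ge x_n>1-2\varepsilon$, so $|\omega-e_n|\le2\sqrt\varepsilon$. Hence $t\mapsto\sigma(t\omega)$ increases at rate at least $\frac12$. The function $\sigma$ is $1.1$-Lipschitz, and $\delta\le\sigma\le1.1\delta$ at the points of $\Omega$ considered here.

Part (a) follows from $d(x)/2\le\sigma(\omega)\le2\varepsilon$. Part (c) follows from $\sigma(q)\le1.1\ell-2\ell$.

For $y\in Q$, the inequality $|y|\ge1$ gives $\omega\cdot(y-\omega)\ge-\frac12|y-\omega|^2$. Therefore $y_n-\omega_n\ge-C\sqrt\varepsilon\,\ell$, and $\sigma(y)\ge(1-C\sqrt\varepsilon)\ell$. This proves (b). ∎

Since $|\hat y-\omega|=|y-\omega|/|y|$, inversion maps $B\cap B_{8\ell}(\omega)$ into $Q$. In particular $\hat x\in Q$, so the image $\hat\Sigma$ of $\Sigma$ lies in $\Omega$.

By (b), (6) and the rescaled form of (7), $u(y)$ is comparable to $M_{\ell/4}(y)$ for $y\in Q$. These averages are all comparable to $M_\ell(\omega)$. Thus
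$$\sup_Qu\le C\inf_Qu. \tag{8}$$

### 3.2. A maximum principle

The Kelvin transform $g^\sharp(x)=|x|^{2s-n}g(\hat x)$ is an isometric involution of $\dot H^s$, and $Lg^\sharp(x)=|x|^{-n-2s}(Lg)(\hat x)$; see [FW]. Call $g$ *odd* if $g^\sharp=-g$. For $x,y\in B$ put
$$K^\sharp(x,y)=|y|^{-n-2s}K(x,\hat y)=c_{n,s}\big(|x-y|^2+(1-|x|^2)(1-|y|^2)\big)^{-\frac{n+2s}2}.$$
Then $0<K^\sharp\le K$. If $g$ vanishes outside $B$, a change of variables gives
$$\int g^\sharp(y)K(x,y)\,dy=\int_Bg(y)K^\sharp(x,y)\,dy. \tag{9}$$
Let $X$ be the space of $\xi\in\dot H^s$ vanishing a.e. outside $\Sigma$. For $\xi\in X$, both $\xi$ and $\xi^\sharp$ lie in $H^s_0(\Omega)$.

The next lemma is a spherical version of the antisymmetric maximum principle [JW], with a form bound in place of a smallness condition.

**Lemma 2.** *Let $0\le V\in L^\infty$ satisfy* (3)*. Let $Y\in\dot H^s$ be odd, with $Y\le0$ in $B\setminus\Sigma$ and*
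$$\mathcal E(Y,\xi)\le\int VY\xi\qquad(0\le\xi\in X).$$
*Then $Y\le0$ in $B$.*

*Proof.* We first check that $Y1_B\in\dot H^s$. For $x,y\in B$ and $k=|y|^{n-2s}$, oddness gives
$$(1+k)Y(x)=\big(Y(x)-Y(\hat y)\big)+k\big(Y(x)-Y(y)\big).$$
Square this and integrate against $K(x,\hat y)\,d\hat y=k^{-1}K^\sharp(x,y)\,dy$, and then over $x\in B$. We obtain $\int_B\int_{B^c}Y(x)^2K\le4\mathcal E(Y)$, as needed.

Hence $\xi=Y_+1_B\in X$ and $\eta=Y_-1_B\in\dot H^s$, and $Y=\xi-\eta-\xi^\sharp+\eta^\sharp$. For nonnegative $g_1,g_2\in\dot H^s$ with $g_1g_2=0$, we have $\mathcal E(g_1,g_2)=-\iint g_1(x)g_2(y)K$. So (9) yields
$$\mathcal E(Y,\xi)=\mathcal E(\xi)+\iint\xi(x)\xi(y)K^\sharp+\iint\xi(x)\eta(y)(K-K^\sharp).$$
The left side is at most $\int V\xi^2\le\mathcal E(\xi)$. Therefore $\xi=0$. ∎

### 3.3. The Poisson integral of the exterior data

Let $W=u-u^\sharp$. Let $Z$ be its orthogonal projection in $\dot H^s$ onto the closed subspace of odd functions vanishing a.e. outside $\Sigma\cup\hat\Sigma$. Define $\Psi=Z-W$. Then $\Psi$ is odd, and
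$$\Psi=u^\sharp\ \text{ in }B\setminus\Sigma,\qquad\mathcal E(\Psi,\xi)=\tfrac12\mathcal E(\Psi,\xi-\xi^\sharp)=0\quad(\xi\in X). \tag{10}$$
In particular $\Psi$ is $s$-harmonic, and hence continuous, in $\Sigma$.

The function $h(y)=|y|^{2s-n}-1$ is odd, and $c\,d\le h\le C\,d$ in $B\setminus B_{1/2}$.

**Lemma 3.** *With $x,\ell$ as in Lemma 1, $\ \Psi(x)\ge c\,\dfrac{d(x)}{\ell}\,u(\hat x)$.*

*Proof.* Fix $\zeta\in C_c^\infty(B_8)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_7$. Put
$$p(y)=\frac{h(y)}\ell\,\zeta\Big(\frac{y-\omega}\ell\Big)\,\zeta\Big(\frac{\hat y-\omega}\ell\Big).$$
This function is odd, nonnegative in $B$, and supported in $B_{8\ell}(\omega)$. It satisfies $p(x)=h(x)/\ell$ and $|D^jp|\le C_j\ell^{-j}$. Consequently $|\nabla Lp|\le C\ell^{-1-2s}$. By oddness $Lp=0$ on $\partial B$, so
$$Lp(y)\le C\,d(y)\,\ell^{-1-2s}\qquad(y\in B).$$
For $y\in B\setminus B_{8\ell}(\omega)$, (9) gives $Lp(y)=-\int_Bp\,(K-K^\sharp)(y,\cdot)\le0$.

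Next choose $\chi\in C_c^\infty(B_{\ell/2}(q))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\ell/4}(q)$. By Lemma 1(c), for $y\in\Sigma$,
$$L(\chi-\chi^\sharp)(y)=-\int\chi(w)(K-K^\sharp)(y,w)\,dw\le0.$$
If also $y\in B_{8\ell}(\omega)$ and $w\in\operatorname{supp}\chi$, then
$$|y-w|\le13\ell,\qquad 3\ell\,d(y)\le(1-|y|^2)(1-|w|^2)\le C\ell^2.$$
The mean value theorem gives $(K-K^\sharp)(y,w)\ge c\,d(y)\ell^{-n-1-2s}$. Thus
$$L(\chi-\chi^\sharp)(y)\le-c\,d(y)\,\ell^{-1-2s}\qquad(y\in\Sigma\cap B_{8\ell}(\omega)).$$

For small $\kappa=\kappa(n,s)>0$, the odd function $b=\frac12(\kappa p+\chi-\chi^\sharp)$ therefore satisfies $Lb\le0$ in $\Sigma$ and $b\le1_{B_{8\ell}(\omega)}$ in $B$.

Let $m=\inf_Qu$. We have $u^\sharp\ge0$ everywhere and $u^\sharp\ge m$ in $B\cap B_{8\ell}(\omega)$. By (10), $mb-\Psi\le0$ in $B\setminus\Sigma$. Lemma 2 with $V=0$ now gives
$$\Psi(x)\ge m\,b(x)=\frac{\kappa m\,h(x)}{2\ell}.$$
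Finally, $m\ge c\,u(\hat x)$ by (8). ∎

### 3.4. Absorbing the error

Write $\hat u(x)=u(\hat x)$ and $e=h\hat u$, so that $u-\hat u=W+e$. Since $e\le Cd\,\hat u$ in $\Sigma$ and $\ell\le2\varepsilon$, Lemma 3 allows us to fix $\varepsilon=\varepsilon(n,s)$ so small that
$$\Psi-e\ge c\,\frac d\ell\,\hat u\ge0\qquad\text{in }\Sigma. \tag{11}$$

Let $V=f'(u)\ge0$. For $0\le\xi\in X$, we use (10), then $f\ge0$ and convexity, and finally (11):
$$\begin{aligned}
\mathcal E(Z,\xi)=\mathcal E(W,\xi)&=\int\big(f(u)-|x|^{-n-2s}f(\hat u)\big)\xi\\
&\le\int V(u-\hat u)\xi=\int V\big(Z-(\Psi-e)\big)\xi\le\int VZ\xi .
\end{aligned}$$
Lemma 2 gives $Z\le0$ in $B$. Hence $u-\hat u\le-(\Psi-e)$, that is,
$$u(x)\le\Big(1-c\,\frac{d(x)}\ell\Big)u(\hat x)\qquad(x\in\Sigma). \tag{12}$$

If $x\in\Omega$ and $|x-z|<\varepsilon/4$, then $\frac34\varepsilon<d(x)<\frac54\varepsilon$. By Lemma 1, $d(x)/\ell\ge\frac38$ and $\delta(\hat x)\ge\varepsilon/8$. Also $\delta(\hat x)\le|\hat x-z|\le4\varepsilon$.

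Undo the scaling and put $\rho=\varepsilon R/4$. We have proved the following, with $c_0=c_0(n,s)\in(0,1)$ and $\rho_0=\varepsilon R_0/20$:

> If $\rho\le\rho_0$ and $0<\delta(x)<\rho$, there is a point $\tilde x$ with $\rho/2\le\delta(\tilde x)\le16\rho$ and $u(x)\le(1-c_0)u(\tilde x)$.

Take $\rho=\rho_0$ and apply (7) at the points where $\delta\ge\rho_0/2$. This gives $\|u\|_\infty\le C(n,s,\Omega)\|u\|_1$.

We also have $\sup_{\delta<\rho}u\le(1-c_0)\sup_{\delta<17\rho}u$. Iterating gives $u\le C(\delta/\rho_0)^\beta\|u\|_\infty$ for some $\beta=\beta(n,s)>0$.

Now let $|x-y|=\tau<1$. If one of the two points has $\delta\ge2\sqrt\tau$, then (7) gives $|u(x)-u(y)|\le C\tau^{\alpha_0/2}\|u\|_\infty$. Otherwise both values are at most $C\rho_0^{-\beta}\tau^{\beta/2}\|u\|_\infty$. This proves the Hölder estimate.

It remains to bound $\|u_\lambda\|_1$. Let $\varphi_1>0$ be the first Dirichlet eigenfunction. Testing (1) with $\varphi_1$ and using $f(t)/t\to\infty$ bounds $\int u_\lambda\varphi_1$ uniformly for $\lambda^*/2<\lambda<\lambda^*$. For every $t>0$,
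$$\|u_\lambda\|_1\le|\Omega\cap\{\varphi_1<t\}|\,\|u_\lambda\|_\infty+t^{-1}\int u_\lambda\varphi_1 .$$
For small $t$ the first term on the right is absorbed. Hence $u^*\in C^\alpha(\mathbb R^n)$.

### 3.5. The case $s=1$

Now $\mathcal E$ is the Dirichlet form. Three steps change.

*Inequality* (8). The interior estimate of [CFRS] and the mean value inequality for superharmonic functions give Harnack's inequality on interior balls. The connected set $Q$ is covered by a bounded number of balls of radius $\ell/100$ centred in $Q$. Chaining them gives (8).

*Lemma 2.* Odd functions have zero trace on $\partial B$, so $\xi=Y_+1_B\in X$ and $\mathcal E(\xi)\le\int V\xi^2$. By (3), $\xi$ minimizes the stability form, so $-\Delta\xi=V\xi\ge0$ in $\Omega$. It vanishes on $\hat\Sigma$, and each $x\in\Sigma$ is joined to $\hat x$ by a radial segment in $\Omega$. The strong maximum principle gives $\xi=0$.

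*Lemma 3.* Take $b=p-p^\sharp$, where now $p$ equals $1$ on $B_{\ell/2}(q)$, vanishes outside $B_{4\ell}(q)$, and is harmonic in between. The ball $B_{4\ell}(q)$ lies in $B\cap B_{8\ell}(\omega)$, and $p$ is subharmonic in $\Sigma$. Since $x$ lies on the segment $[q,\omega]$, we have $p(x)\ge c\,d(x)/\ell$.

The rest is unchanged. This proves Theorem B, and with it the "if" part of Theorem A. ∎

## 4. Sharpness: end of the proof of Theorem A

Assume $A\le H$. The known singular stable solution $-2s\log|x|$ does not vanish outside a ball, so we need a different example. Let $\Omega=B_1$ and
$$U(x)=2s\int_{|x|}^1(1-\tau^2)^{s-1}\,\frac{d\tau}\tau\quad(|x|<1),\qquad U=0\quad(|x|\ge1).$$
Near $0$, $U$ is $-2s\log|x|$ plus a smooth function. Near $\partial B_1$, it is $(1-|x|^2)_+^s$ times a smooth function. Hence $U\in H^s_0(B_1)$.

By Getoor's formula [G], $L(\rho^2-|x|^2)_+^s$ is a constant in $B_\rho$, independent of $\rho$. It follows that for $R>1$ the function
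$$U(x/R)-U(x)=\int_1^R\rho^{-2s}\,\partial_\rho(\rho^2-|x|^2)_+^s\,d\rho$$
is $s$-harmonic in $B_1$. As $R\to\infty$, $U(x/R)-2s\log R$ converges to $-2s\log|x|$ plus a constant, and it is dominated by $C+2s\big|\log|x|\big|$. Passing to the limit in distributions gives
$$LU=A|x|^{-2s}\quad\text{in }B_1.$$

Define $f$ on $[0,\infty)$ by $f(U(x))=A|x|^{-2s}$ for $0<|x|\le1$. Then $f(0)=A$, $f(t)$ is comparable to $e^t$, and
$$f'(U(x))=A|x|^{-2s}(1-|x|^2)^{1-s}.$$
The right side is strictly decreasing in $|x|$, so $f$ is strictly convex and satisfies (F). It is also at most $H|x|^{-2s}$, so $U$ is stable by Hardy's inequality.

*There is no bounded solution for $\lambda\ge1$.* If $v$ were one, then $w=(U-v)_+$ would be nonzero, and
$$\mathcal E(w)\le\mathcal E(U-v,w)\le\int(f(U)-f(v))w<\int f'(U)w^2\le\mathcal E(w).$$

*There is a bounded solution for $0<\lambda<1$.* Following [BCMR], put $F(t)=\int_0^t1/f$ and $\Phi=F^{-1}(\lambda F)$. Since $F(\infty)<\infty$, $\Phi$ is bounded. Moreover $\Phi(t)\le t$, and
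$$\Phi'=\frac{\lambda f(\Phi)}{f},\qquad\Phi''=\frac{\lambda f(\Phi)\,(\lambda f'(\Phi)-f')}{f^2}\le0.$$
Both derivatives are bounded, because $f'\le f$. By (4) applied to $-\Phi$, the function $\Phi(U)$ is a bounded supersolution of (1). Monotone iteration gives a bounded solution.

Thus $\lambda^*=1$. If $u^*$ were bounded, it would be a bounded solution for $\lambda=1$. So $u^*$ is unbounded. ∎

## 5. Finite energy: proof of Theorem C

We show that an unbounded extremal solution forces $f'$ to double on every interval $[t,Nt]$ with $t$ large.

**Lemma 4.** *There are $N=N(n,s,\Omega)>1$ and $t_0$ such that, if $t\ge t_0$ and $f'(Nt)\le2f'(t)$, then $u^*\le Nt$.*

*Proof.* Constants now depend on $n,s,\Omega$. Let $u=u_\lambda$ with $\lambda^*/2<\lambda<\lambda^*$. Put $r=(\lambda^*f'(t))^{-1/(2s)}$, which tends to $0$ as $t\to\infty$.

Fix $x\in\Omega$. Since $\Omega$ is Lipschitz, for all small $\rho$, uniformly in $x$, there is a ball $B_{2\rho}(y)\subset\Omega$ with $|y-x|\le C\rho$. Testing (3) with a cutoff gives
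$$\lambda\inf_{B_\rho(y)}f'(u)\le C_0\rho^{-2s}.$$
Choose $\rho=(4C_0)^{1/(2s)}r$. Then $f'(u)<f'(t)$, and hence $u<t$, at some point of $B_\rho(y)$. Applying (6) at that point gives
$$\int_{B_r(x)}u\le C_1tr^n .$$

Let $M=Nt$. The set $\{u>M/2\}\cap B_r(x)$ has measure at most $2C_1r^n/N$. Define $\tau$ by $|B_\tau|=4C_1/N$, so that $\tau<1$ for large $N$. Then $u\le M/2$ on at least half of $B_{\tau r}(x)$. Therefore
$$\phi(x):=\int(M-u(y))_+K(x,y)\,dy\ge cM(\tau r)^{-2s}=c'N^{2s/n}M\lambda^*f'(t).$$
Fix $N$ so large that also $c'N^{2s/n}\ge4$. For large $t$, the hypothesis gives $f(M)\le f(0)+Mf'(M)\le3Mf'(t)$. Thus $\phi>\lambda f(M)$ throughout $\Omega$.

Test the equation with $\xi=(u-M)_+$ and keep the interaction between the positive and negative parts of $u-M$, a device also used in [CSV] and [X]. Convexity and stability give
$$\mathcal E(\xi)+\int\phi\,\xi=\mathcal E(u,\xi)\le\lambda f(M)\int\xi+\lambda\int f'(u)\xi^2\le\lambda f(M)\int\xi+\mathcal E(\xi).$$
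Hence $\xi=0$. Now let $\lambda\uparrow\lambda^*$. ∎

If $u^*$ is bounded, then $\mathcal E(u_\lambda)=\lambda\int f(u_\lambda)u_\lambda$ is bounded and we are done.

Otherwise Lemma 4 shows that $f'(t/N)<\frac12f'(t)$ for all large $t$. Splitting $\int_0^tf'$ at $t/N$ gives
$$f(t)\le\theta\,tf'(t)+C\quad(t\ge0),\qquad\theta=1-\frac1{2N},$$
where $C$ may depend on $f$. So $\liminf tf'(t)/f(t)\ge1/\theta$.

Thus $u_\lambda$ is a subsolution, with bounded source, for the potential $\theta V$, whose operator $T$ has norm at most $\theta<1$. As in [BV] and [FV, Proposition 1.1], this bounds the energy:
$$\mathcal E(u_\lambda)\le\theta\int Vu_\lambda^2+C\int u_\lambda\le\theta\,\mathcal E(u_\lambda)+C\,\mathcal E(u_\lambda)^{1/2}.$$
So $u_\lambda$ is bounded in $H^s_0(\Omega)$, and $u^*\in H^s_0(\Omega)$. ∎

## 6. Arbitrary open sets: proof of Theorem D

Let $u=u_\lambda$ and $V=\lambda f'(u)$. Constants may depend on $f$, $\Omega$ and the exponents, but not on $\lambda$ or on the centres of balls. By (2) we can fix $\kappa$ with $2sH/A<\kappa<2s$. Consider the statement
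$$\int_{\Omega\cap B_r(x_0)}f(u)^{2\theta}\le Cr^{n-2\kappa\theta}\qquad\text{for all }x_0\in\Omega,\ r>0. \tag{$P_\theta$}$$
It suffices to prove $(P_{1/2})$. Indeed, by comparison with the Riesz potential,
$$u(x_0)\le C\int_\Omega f(u(y))|x_0-y|^{2s-n}dy,$$
and the sum over dyadic annuli converges because $\kappa<2s$.

As in [CR], we work with powers of $f(u)$. For $0<\theta<\theta'<1$ put $g=f(u)^\theta-f(0)^\theta$. Since $f^\theta$ is convex, (4) gives, in the weak sense,
$$Lg\le\theta Vf(u)^\theta\le\theta'Vg+C.$$
The second inequality holds because $\theta f(u)^\theta\le\theta'g$ where $u$ is large, while $Vf(u)^\theta$ is bounded elsewhere.

Let $\eta$ be bounded and Lipschitz, and set
$$J(\eta)=\tfrac12\iint g(x)g(y)(\eta(x)-\eta(y))^2K(x,y)\,dx\,dy.$$
The identity $\mathcal E(g\eta)=\mathcal E(g,g\eta^2)+J(\eta)$ and stability give
$$(1-\theta')\,\mathcal E(g\eta)\le C\int g\eta^2+J(\eta). \tag{13}$$

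**Step 1: $(P_\theta)$ holds for all small $\theta$.** Put $\gamma=\kappa\theta$ and $a=(n-2s)/2$. As $\theta\downarrow0$, $\Lambda(\gamma)/\theta\to\kappa A/(2s)>H$. So for small $\theta$ we have $\gamma<a$ and can choose $\theta'$ with $\Lambda(\gamma)>\theta'H$.

Translate so that $x_0=0$. Put $\eta=|x|^{\gamma-a}$, $p=|x|^{-a}$ and
$$I=\int g^2\eta^2|x|^{-2s}=\int g^2|x|^{2\gamma-n}.$$
This is finite because $g$ is bounded. With $w=g\eta/p$, the inequality $2w(x)w(y)\le w(x)^2+w(y)^2$ gives
$$J(\eta)\le\frac12\int w(x)^2p(x)\int p(y)\Big(\frac{\eta(x)}{\eta(y)}+\frac{\eta(y)}{\eta(x)}-2\Big)K(x,y)\,dy\,dx.$$
By (5), the inner integral equals
$$2Lp-\eta L(p/\eta)-\eta^{-1}L(p\eta)=2(H-\Lambda(\gamma))\,p\,|x|^{-2s}.$$
Hence $J(\eta)\le(H-\Lambda(\gamma))I$.

Apply (13) to $\min(\eta,k)$, noting that truncation does not increase $J$. Use Hardy's inequality on the left and let $k\to\infty$. We obtain
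$$(\Lambda(\gamma)-\theta'H)\,I\le C\int g\eta^2\le CI^{1/2}.$$
So $I\le C$, which implies $(P_\theta)$.

**Step 2: if $\nu=n/(n-2s)$ and $\nu\theta\le\frac12$, then $(P_\theta)$ implies $(P_{\nu\theta})$.** Since $\Omega$ is bounded, it suffices to consider $r\le1$. Let $\eta$ be a standard cutoff, equal to $1$ on $B_r(x_0)$ and supported in $B_{2r}(x_0)$. By $(P_\theta)$ and Cauchy–Schwarz on dyadic annuli,
$$J(\eta)\le Cr^{-2s}\int_{B_{4r}(x_0)}g^2+C\int_{B_{2r}(x_0)}g\int_{B_{4r}(x_0)^c}\frac{g(y)\,dy}{|y-x_0|^{n+2s}}\le Cr^{n-2s-2\kappa\theta}.$$
The term $\int g\eta^2$ obeys the same bound. By (13) and Sobolev's inequality,
$$\int_{B_r(x_0)}g^{2\nu}\le Cr^{n-2\kappa\nu\theta},$$
which implies $(P_{\nu\theta})$.

Start from $\theta=\frac12\nu^{-k}$ with $k$ large, and apply Step 2 $k$ times. This gives $(P_{1/2})$. ∎
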